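\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jr}{\mathcal J_r}
\newcommand{\Lr}{\mathcal L}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sm}[1]{\langle #1\rangle}

\begin{document}

\title[Independence of $p$-hypergeometric solutions]
{A short proof of the independence of\\
$p$-hypergeometric solutions of KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZ equations; $p$-hypergeometric solutions; asymptotic zones}
\subjclass[2020]{11D79 (32G34, 33C60, 33E50)}

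\begin{abstract}
Modulo a prime $p$, the KZ equations have polynomial solutions which imitate
hypergeometric integrals. In 2022 Varchenko considered these $p$-hypergeometric
solutions for singular vectors of weight $n-2r$ in the $n$th tensor power of
the vector representation of $\slt$. He proved that a natural family of them is
linearly independent, and so found the rank of the module of such solutions.

We give a short proof of his theorem. We put the points $z_1,\dots,z_n$ in a
geometric progression and rescale the integration variables. When the ratio of
the progression is set to zero, a normalized square matrix of coordinates of
the solutions becomes diagonal, with products of nonzero binomial coefficients
on the diagonal. The proof needs no congruence condition on $n$ and no lower
bound on $p$ in terms of $n$.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

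The Knizhnik--Zamolodchikov (KZ) equations originate in conformal field theory
\cite{KZ}. Schechtman and Varchenko solved them by multidimensional
hypergeometric integrals \cite{SV1}, and later found a version of this
construction modulo a prime $p$, see \cite{SV2}. In that version the integrand
is a polynomial, and to integrate means to take one of its coefficients. The
resulting solutions are called $p$-hypergeometric. The construction does not
tell how many of them are independent.

For singular vectors of weight $n-2r$ in the $n$th tensor power of the vector
representation of $\slt$, an answer is given by the main theorem of
Varchenko's paper \cite[Theorem 3.5]{V3}. There the parameter of the equations
is a prime $q<p$, and the pair $(p,q)$ is assumed to be of type 1. The proof
in \cite{V3} finds the lexicographically leading term of every solution. It
expands a power of the Vandermonde determinant, computes the leading term of
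one special summand, and rules out the other summands. Then it separates the
leading coefficients by a second ordering, on the basis vectors.

In this paper we replace that analysis by the substitution
\[
z_s=\eps^{2s},\qquad t_i=\eps^{2m_i}u_i ,
\]
made in the integrand while it is still a product. At $\eps=0$ the normalized
integrand has just one nonzero coordinate, and in that coordinate the variables
separate. So the theorem reduces to the binomial formula for $(u-1)^{M-1}$
with $M<p$. The proof is self-contained, and it applies to all $n\geq 2r$.

Both the integers $m_i$ and the product of binomial coefficients at which we
arrive appear already in \cite[Section 4]{V3}. The idea of computing a matrix
of hypergeometric integrals in an asymptotic zone, with each integration
variable attached to one of the points $z_s$, is well known over the complex
numbers, see for example \cite{V1,TV,MTT}. Our contribution is to carry it over
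to the integrals modulo $p$, where it needs no estimates, in a normalization
for which the limit is diagonal.

For $r=1$, other proofs of independence can be found in \cite{V2,SlV,MV}.
Varchenko and Vologodsky \cite{VV} show for $r=1$ and $p\nmid n$ that the
solutions are independent at every point with distinct coordinates. On the
space of all solutions for $q=2$ and $r>1$, see \cite{BMV}.

Section \ref{sec 2} contains the definitions. In Section \ref{sec 3} we state
Theorem \ref{thm main} and deduce from it the theorem of \cite{V3} in its
original form. The proof of Theorem \ref{thm main} occupies Sections
\ref{sec index}--\ref{sec proof}.

\section{\texorpdfstring{$\slt$}{sl2} KZ equations modulo
\texorpdfstring{$p$}{p}}
\label{sec 2}

\subsection{The equations}

Fix primes $p>q$ and positive integers $n,r$ with $n\geq 2r$. We work over
$\F_p$ throughout, and write $z=(z_1,\dots,z_n)$, $t=(t_1,\dots,t_r)$.

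Let $W$ be the vector representation of $\slt$, with a basis $w_1,w_2$ on which
the raising operator acts by $ew_1=0$, $ew_2=w_1$. Let $\Jr$ be the set of
$r$-element subsets of $\{1,\dots,n\}$. For $J\in\Jr$, let
$V_J\in W^{\otimes n}$ be the tensor with $w_2$ in the positions from $J$ and
$w_1$ elsewhere. The KZ equations for a function
$I(z)=\sum_{J\in\Jr}I_J(z)V_J$ with values in singular vectors are
\begin{equation}
\label{KZ}
q\,\frac{\partial I}{\partial z_s}
=\sum_{j\ne s}\frac{P_{sj}-1}{z_s-z_j}\,I,\quad s=1,\dots,n,
\qquad eI=0,
\end{equation}
where $P_{sj}$ interchanges the $s$th and $j$th tensor factors.

\subsection{\texorpdfstring{$p$}{p}-integrals}

Let $F(t)$ be a polynomial over a commutative ring and
$l=(l_1,\dots,l_r)\in\Z_{>0}^r$. The $p$-integral $\int_{\{l\}_p}F(t)\,dt$ is
the coefficient of $t_1^{l_1p-1}\cdots t_r^{l_rp-1}$ in $F(t)$. Directly from
the definition, for any elements $x_1,\dots,x_r$ of the ring,
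\begin{equation}
\label{scale}
\int_{\{l\}_p}F(x_1u_1,\dots,x_ru_r)\,du
=\prod_{i=1}^r x_i^{l_ip-1}\cdot\int_{\{l\}_p}F(t)\,dt .
\end{equation}

\subsection{\texorpdfstring{$p$}{p}-hypergeometric solutions}

Define $M,c\in\{1,\dots,p-1\}$ by
\begin{equation}
\label{Mc}
qM\equiv-1,\qquad qc\equiv 2\pmod p .
\end{equation}
The master polynomial and the weight functions are
\begin{align*}
\Phi_p(t,z)&=\prod_{1\leq i<j\leq r}(t_i-t_j)^c\,
\prod_{i=1}^r\prod_{s=1}^n(t_i-z_s)^M,
\\
W_J(t,z)&=\sum_{(s_1,\dots,s_r)}\ \prod_{i=1}^r\frac1{t_i-z_{s_i}},
\qquad J\in\Jr,
\end{align*}
where the sum is over the $r!$ orderings of $J$. Each product $\Phi_pW_J$ is a
polynomial, since $M\geq1$. For $l\in\Z_{>0}^r$ put
\[
I^l_J(z)=\int_{\{l\}_p}\Phi_p(t,z)W_J(t,z)\,dt\ \in\ \F_p[z],
\qquad
I^l(z)=\sum_{J\in\Jr}I^l_J(z)V_J .
\]
In \cite{V3} the vector $I^l(z)$ is denoted by $[I^{(l_1,\dots,l_r)}(z)]_p$.

By \cite{SV2}, every $I^l(z)$ satisfies \eqref{KZ}; we will not use this fact.
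These vectors are the \emph{$p$-hypergeometric solutions}. Let $\mathcal M$ be
the module that they generate over $\F_p[z^p]=\F_p[z_1^p,\dots,z_n^p]$.

\section{Independence for pairs of type 1}
\label{sec 3}

\subsection{Numbers \texorpdfstring{$M$, $c$, and $L$}{M, c, and L}}

Define $k\in\{1,\dots,q-1\}$ by $kp\equiv1\pmod q$. Following \cite{V3}, we
call $(p,q)$ a pair \emph{of type 1} if $k\leq q/2$. For such a pair,
\begin{equation}
\label{2M+c}
M=\frac{kp-1}{q},\qquad c=p-2M .
\end{equation}
Indeed, these integers satisfy \eqref{Mc}, and they lie in $\{1,\dots,p-1\}$
because $0<(kp-1)/q<p/2$. Put
\[
L=\Big\lfloor\frac{nM+(r-1)c}{p}\Big\rfloor,
\qquad
\Lr=\{\,l\in\Z^r\mid L\geq l_1>\dots>l_r\geq1\,\}.
\]

\subsection{Main theorem}

\begin{thm}
\label{thm main}
If $(p,q)$ is of type 1, then the vectors $I^l(z)$, $l\in\Lr$, are linearly
independent over $\F_p[z]$.
\end{thm}

The proof is given in Section \ref{sec 4}.

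\begin{cor}
\label{cor rank}
If $(p,q)$ is of type 1, then $\mathcal M$ is a free $\F_p[z^p]$-module of rank
$\binom Lr$, with basis $I^l(z)$, $l\in\Lr$.
\end{cor}

\begin{proof}
It remains to see that these vectors generate $\mathcal M$. Since $p$ and
$c=p-2M$ are odd, $\Phi_pW_J$ is alternating in $t$. So $I^l$ changes sign when
two entries of $l$ are interchanged, and vanishes when two entries coincide. It
also vanishes when some $l_i>L$, because
$\deg_{t_i}\Phi_pW_J\leq nM+(r-1)c-1$.
\end{proof}

\begin{cor}[{\cite[Theorem 3.5, Corollary 3.6]{V3}}]
Suppose that $(p,q)$ is of type 1 and that $n=qg+2r-1$ for an integer $g$ with
$1\leq g\leq M$. Then the vectors $I^l(z)$ with
$kg+r-1\geq l_1>\dots>l_r\geq1$ are nonzero and linearly independent over
$\F_p[z]$. They form a basis of $\mathcal M$, which has rank
$\binom{kg+r-1}{r}$.
\end{cor}

\begin{proof}
By \eqref{2M+c},
\[
nM+(r-1)c=g(kp-1)+M+(r-1)p=(kg+r-1)p+(M-g).
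\]
As $0\leq M-g<p$, this gives $L=kg+r-1$.
\end{proof}

\section{Diagonal limit}
\label{sec 4}

\subsection{Subset \texorpdfstring{$m(l)$}{m(l)}}
\label{sec index}

Let $(p,q)$ be of type 1 and $l\in\Lr$. For $i=1,\dots,r$, define integers
$m_i,d_i$ by division with remainder:
\begin{equation}
\label{div}
b_i:=nM+(r-i)c-l_ip=(m_i-1)M+d_i,\qquad 0\leq d_i\leq M-1 .
\end{equation}
Put $m(l)=\{m_1,\dots,m_r\}$.

\begin{lem}[{cf.\ \cite[Lemmas 4.1, 4.2]{V3}}]
\label{lem m}
We have $1\leq m_1<\dots<m_r\leq n$, and the map $\Lr\to\Jr$, $l\mapsto m(l)$,
is injective.
\end{lem}

\begin{proof}
The inequalities hold because $b_1\geq0$, $\,b_r<nM$, and
$b_{i+1}-b_i\geq p-c=2M$. The $i$th smallest element of $m(l)$ confines $l_ip$
to a set of $M<p$ consecutive integers, so it determines $l_i$.
\end{proof}

\subsection{Limit of the integrand}
\label{sec limit}

Given $m=\{m_1<\dots<m_r\}\in\Jr$, substitute
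\begin{equation}
\label{sub}
z_s=\eps^{2s},\quad s=1,\dots,n,
\qquad
t_i=\eps^{2m_i}u_i,\quad i=1,\dots,r,
\end{equation}
where $\eps,u_1,\dots,u_r$ are new variables. For a rational function $F$ of
$\eps$ over the field $\F_p(u_1,\dots,u_r)$, we write $F\to F_0$ if $F$ is
regular at $\eps=0$ and takes the value $F_0$ there. Such limits can be added
and multiplied. Let $\sm J$ denote the sum of the elements of $J$.

\begin{lem}
\label{lem lim}
Under the substitution \eqref{sub}, for every $J\in\Jr$ we have
\begin{equation}
\label{lim}
\eps^{a+\sm J}\,\Phi_pW_J\ \to\
\pm\,\delta_{J,m}\prod_{i=1}^r u_i^{(n-m_i)M+(r-i)c}\,(u_i-1)^{M-1},
\end{equation}
where the integer $a$ does not depend on $J$.
\end{lem}

\begin{proof}
Divide each linear factor of $\Phi_p$ by the lowest power of $\eps$ occurring
in it. Then $t_i-t_j$ with $i<j$ has the limit $u_i$, while $t_i-z_s$ has the
limit $-1$, $\,u_i-1$, or $u_i$, according as $s<m_i$, $\,s=m_i$, or $s>m_i$.
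So for some integer $v$,
\begin{equation}
\label{lim Phi}
\eps^{-v}\,\Phi_p\ \to\ \pm\prod_{i=1}^r u_i^{(n-m_i)M+(r-i)c}\,(u_i-1)^{M}.
\end{equation}
Next,
\[
\frac{\eps^{m_i+s}}{t_i-z_s}
=\frac1{\eps^{m_i-s}u_i-\eps^{s-m_i}}
\ \to\ \frac{\delta_{s,m_i}}{u_i-1},
\]
since for $s\ne m_i$ the middle denominator has a pole at $\eps=0$. Therefore
\begin{equation}
\label{lim W}
\eps^{\sm m+\sm J}\,W_J
=\sum_{(s_1,\dots,s_r)}\ \prod_{i=1}^r\frac{\eps^{m_i+s_i}}{t_i-z_{s_i}}
\ \to\ \delta_{J,m}\prod_{i=1}^r\frac1{u_i-1}.
\end{equation}
The product of \eqref{lim Phi} and \eqref{lim W} is \eqref{lim} with
$a=\sm m-v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
\label{sec proof}

Let $l\in\Lr$ and apply Lemma \ref{lem lim} with $m=m(l)$. The left-hand side
of \eqref{lim} lies in $\F_p[u_1,\dots,u_r][\eps,\eps^{-1}]$ and is regular at
$\eps=0$, so it is a polynomial. Hence we may take the coefficient of
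$u_1^{l_1p-1}\cdots u_r^{l_rp-1}$ on both sides. On the left we use
\eqref{scale}. On the right we need the coefficient of $u_i^{M-1-d_i}$ in
$(u_i-1)^{M-1}$, because \eqref{div} says that
\[
l_ip-1=(n-m_i)M+(r-i)c+(M-1-d_i).
\]
The result is
\begin{equation}
\label{diag}
\eps^{a_l+\sm J}\,I^l_J(\eps^2,\eps^4,\dots,\eps^{2n})
\ \to\ \pm\,\delta_{J,m(l)}\prod_{i=1}^r\binom{M-1}{d_i},
\end{equation}
where $a_l=a+\sum_i2m_i(l_ip-1)$ does not depend on $J$. The binomial
coefficients are nonzero in $\F_p$, since $0\leq d_i\leq M-1<p$.

Now take the square matrix $\big(I^l_{m(l')}(z)\big)_{l,l'\in\Lr}$. Put
$z_s=\eps^{2s}$, multiply row $l$ by $\eps^{a_l}$, and multiply column $l'$ by
$\eps^{\sm{m(l')}}$. By \eqref{diag} and Lemma \ref{lem m}, at $\eps=0$ we get
a diagonal matrix with nonzero diagonal entries. So the determinant of the
original matrix is a nonzero element of $\F_p[z]$, and the vectors $I^l(z)$,
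$l\in\Lr$, are linearly independent over $\F_p[z]$.
\qed

\begin{example}
Take $p=5$, $q=2$, $n=5$, $r=1$. Then $M=L=2$, $\,m(2)=\{1\}$, $\,m(1)=\{3\}$.
For $z_s=\eps^{2s}$ we have
\[
\begin{pmatrix}
I^{(2)}_{\{1\}} & I^{(2)}_{\{3\}}\\[4pt]
I^{(1)}_{\{1\}} & I^{(1)}_{\{3\}}
\end{pmatrix}
=
\begin{pmatrix}
1 & 1\\[4pt]
-\eps^{22}+\cdots & -\eps^{18}+\cdots
\end{pmatrix},
\]
where the dots stand for higher powers of $\eps$. Multiply the rows by
$\eps^{-1},\eps^{-21}$ and the columns by $\eps,\eps^3$. The new matrix equals
$\operatorname{diag}(1,-1)$ modulo $\eps^2$.
\end{example}

\begin{rem}
In the proof of Theorem \ref{thm main}, the type of $(p,q)$ was needed only to
show that the $m_i$ increase. For arbitrary primes $p>q$, the same argument
proves the independence of those $I^l(z)$, $l\in\Z_{>0}^r$, for which
\eqref{div} gives $1\leq m_1<\dots<m_r\leq n$. We do not claim that they
generate $\mathcal M$ when $(p,q)$ is not of type 1.
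\end{rem}

\end{document}
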